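\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,algorithmic,framed}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{Erasures or Gaussians---Least Favorable Distributions for Testing Under Mean and Variance Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Binary hypothesis testing from $n$ independent observations is studied when only the means and a bound on the variances are specified. First, the error probability of the least favorable pair of distributions is determined at every total signal-to-noise ratio $s$. As $n$ grows, it tends to the larger of $e^{-s}/2$ and the Gaussian tail probability at $\sqrt{s}$. Gaussian distributions are therefore asymptotically least favorable exactly for error probabilities up to about $10.8\%$. The underlying bounds hold for every $n$ and determine the worst-case sample size up to an additive constant. Second, for weak signals, all achievable pairs of worst-case error probabilities are found, together with an exactly minimax test. Finally, this test is shown to tolerate dependent observations, and the range in which its error formula holds under dependence is identified exactly.
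\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{hypothesis} test often has to be designed from little more than the mean and the variance of the observations. Each hypothesis is then a class of distributions, and two questions arise. How hard can it be to tell a member of one class from a member of the other? And which test has the smallest error probability in the worst case? The first question asks for the \emph{least favorable} distributions, the second for a \emph{minimax} test.

For contamination neighborhoods, Huber answered both questions with a single pair of distributions that is least favorable for all sample sizes \cite{Huber1965}. Huber and Strassen extended this result to classes generated by two-alternating capacities \cite{Huber1973}. Moment classes fall outside this theory, and the known exact results concern two extreme cases.

The first is that of a single observation. Here the best linear decision rule \cite{Lanckriet2002}, the smallest total variation distance \cite{Nishiyama2022}, and the worst additive noise \cite{Shamai1992} are known. Further moment classes are treated by optimization methods in \cite{Magesh2023}, where an exponentially consistent test for several observations is also given. The second case is that of error exponents \cite{Pandit2004}. For mean and variance constraints, the exponent follows from the sharp bound on the Hellinger distance in \cite{Nishiyama2020}. The mean estimators of \cite{Catoni2012,Lee2021} attain the Gaussian exponent to first order.

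An exponent, however, does not determine the error probability at a given sample size, and a pair that is least favorable for the exponent need not be least favorable in a stronger sense \cite{Gul2026}. General formulas for the total variation distance between product measures hold up to constant factors \cite{Avital2026}, so they do not determine it either. The resulting gap is large. At a signal-to-noise ratio of $-20$\,dB per observation, Gaussian hypotheses can be distinguished with error probability $5\%$ from $271$ observations, whereas the Hellinger bound guarantees this for every pair only from $463$ observations on.

This paper makes three contributions. First, we close this gap for weak observations and every fixed error probability. In the example, $276$ observations suffice for every pair. The result follows from a sharp inequality for arbitrary product measures, and it reveals an abrupt change of the least favorable pair from an erasure-type pair to a Gaussian one. Second, for total signal-to-noise ratios up to about one half, we construct a test that is exactly minimax at finite $n$, for every tradeoff between the two errors. Third, we show that this range cannot be enlarged if the observations may be dependent. Beyond this range, we obtain only bounds on the minimax risk.

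Section~\ref{sec:fund} fixes the terminology, and Section~\ref{sec:model} introduces the model. The least favorable distributions are derived in Section~\ref{sec:lfd} and the minimax test in Section~\ref{sec:test}. Section~\ref{sec:example} contains a numerical example.

\emph{Notation}: Distributions are written in upper case and their densities in lower case. The dominating measure is omitted from integrals. We write $x_+=\max\{x,0\}$ and denote the standard Gaussian tail probability by $\bar\Phi$. The modified Bessel functions of the first kind are denoted by $I_0$ and $I_1$.

\section{Fundamentals of Robust Testing}
\label{sec:fund}

A test is a measurable function $\delta(x_1,\ldots,x_n)\in[0,1]$, which gives the probability of deciding for $\cH_1$. If the joint distributions $\mathbb P_0$ and $\mathbb P_1$ are known, the smallest average error probability is
\begin{equation}
\begin{aligned}
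e(\mathbb P_0,\mathbb P_1)
&=\min_\delta \tfrac12\big(E_{\mathbb P_0}[\delta]+E_{\mathbb P_1}[1-\delta]\big)\\
&=\tfrac12\int\min\{\dd\mathbb P_0,\dd\mathbb P_1\}.
\end{aligned}
\label{eq:bayes}
\end{equation}

Now let the observations be independent with a common distribution, which belongs to a class $\cP_j$ under $\cH_j$. The least favorable error probability is
\begin{equation*}
e_n=\sup_{P_0\in\cP_0,\,P_1\in\cP_1} e(P_0^n,P_1^n).
\end{equation*}
In this definition, the test may depend on the pair. A test that is fixed in advance has the worst-case error probabilities
\begin{equation*}
\alpha_0(\delta)=\sup_{P\in\cP_0}E_{P^n}[\delta],\qquad
\alpha_1(\delta)=\sup_{P\in\cP_1}E_{P^n}[1-\delta],
\end{equation*}
and the minimax risk is $r_n=\inf_\delta\frac12(\alpha_0(\delta)+\alpha_1(\delta))$.

We also consider the \emph{dependent model}. It admits every joint distribution for which, under $\cH_j$, the conditional distribution of each observation given its predecessors belongs to $\cP_j$. Its minimax risk is denoted by $r_n^{\mathrm{dep}}$. By definition,
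\begin{equation}
e_n\le r_n\le r_n^{\mathrm{dep}}.
\label{eq:chain}
\end{equation}

\section{The Mean--Variance Model}
\label{sec:model}

For $\mu>0$, consider the following classes of distributions on the real line:
\begin{equation}
\begin{aligned}
\cP_0&=\{P: E_P[X]\le-\mu,\ \Var_P[X]\le1\},\\
\cP_1&=\{P: E_P[X]\ge\mu,\ \Var_P[X]\le1\}.
\end{aligned}
\label{eq:model}
\end{equation}
We call $n\mu^2$ the total signal-to-noise ratio. All lower bounds below use distributions whose means are exactly $\pm\mu$.

The model also covers vector observations with means $m_0\neq m_1$ and covariance matrices bounded by a positive definite matrix $\Sigma$. Put
\begin{equation*}
4\mu^2=(m_1-m_0)^{\mathsf T}\Sigma^{-1}(m_1-m_0),
\end{equation*}
$v=(m_1-m_0)/(2\mu)$, and $\bar m=(m_0+m_1)/2$. The map $y\mapsto v^{\mathsf T}\Sigma^{-1}(y-\bar m)$ takes the vector model into \eqref{eq:model}. Conversely, $x\mapsto\bar m+xv$ takes members of \eqref{eq:model} with means $\pm\mu$ into the vector model, because $vv^{\mathsf T}\preceq\Sigma$. Hence all results hold in any dimension.

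Two kinds of pairs play a role. The \emph{Gaussian pair} has means $\pm\mu$ and unit variances. Its error probability is $\bar\Phi(\sqrt n\mu)$. To define the second kind, let $z\in[-\mu,\mu]$ and
\begin{equation*}
\gamma_0(z)=\mu+z,\quad \gamma_1(z)=\mu-z,\quad A_j(z)=1+\gamma_j(z)^2.
\end{equation*}
The distribution $Q_j^z$ puts mass $1/A_j(z)$ on $z$. It puts the remaining mass, if any, on $-\mu-1/\gamma_0(z)$ for $j=0$ and on $\mu+1/\gamma_1(z)$ for $j=1$. These are the extremal distributions of Cantelli's inequality, and $Q_j^z\in\cP_j$.

We call $(Q_0^z,Q_1^z)$ an \emph{erasure pair}, since an observation either equals $z$ or reveals the hypothesis. Such pairs are used for lower bounds on mean estimation in \cite{Devroye2016}. For $z=0$, the error probability is $\frac12(1+\mu^2)^{-n}$.

Together with the Hellinger bound of \cite{Nishiyama2020}, these examples give
\begin{equation}
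\max\Big\{\bar\Phi(\sqrt n\mu),\tfrac12(1+\mu^2)^{-n}\Big\}
\le e_n\le\tfrac12(1+\mu^2)^{-n/2}.
\label{eq:known}
\end{equation}

\section{Least Favorable Distributions for the Mean--Variance Model}
\label{sec:lfd}

This section contains the main result, namely that the left-hand side of \eqref{eq:known} is asymptotically exact.

\subsection{A Sharp Bound}

For $s\ge0$, define the decreasing function
\begin{equation*}
\Psi(s)=\max\big\{\bar\Phi(\sqrt s),\ \tfrac12e^{-s}\big\}.
\end{equation*}

\begin{theorem}
\label{th:main}
For the classes \eqref{eq:model}, all $n\ge1$, and all $\mu>0$,
\begin{equation}
\Psi(n\mu^2)\le e_n\le\Psi\Big(\frac{n\mu^2}{1+2\mu^2}\Big).
\label{eq:main}
\end{equation}
In particular, $e_n\to\Psi(s)$ if $n\to\infty$ and $n\mu^2\to s<\infty$.
\end{theorem}

The lower bound follows from \eqref{eq:known} and $1+\mu^2\le e^{\mu^2}$. The upper bound is a special case of an inequality for arbitrary product measures.

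\begin{theorem}
\label{th:product}
For $i=1,\ldots,n$, let $P_{0i}$ and $P_{1i}$ be distributions on a measurable space. Let $T_i$ be a statistic on this space with finite variances $V_{0i}$ and $V_{1i}$, and let $d_i=E_{P_{1i}}[T_i]-E_{P_{0i}}[T_i]$. Then
\begin{equation*}
e\Big(\bigotimes_i P_{0i},\bigotimes_i P_{1i}\Big)\le\Psi(s),\quad
s=\frac12\sum_{i=1}^n\frac{d_i^2}{d_i^2+V_{0i}+V_{1i}},
\end{equation*}
where terms with $d_i=0$ are read as zero.
\end{theorem}

Taking $T_i(x)=x$, $d_i\ge2\mu$, and $V_{0i},V_{1i}\le1$ yields the upper bound in \eqref{eq:main}.

To prove Theorem~\ref{th:product}, we write the error probability as an integral against a positive kernel. Convexity then reduces all pairs to a one-parameter family, in which the worst case is shown to lie at an endpoint. The Hellinger transform and the comparison with Poisson experiments used here are classical tools \cite{LeCam1986}. We may assume $s>0$.

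\emph{Step 1: Integral representation.}
The Cauchy density $k(t)=1/(2\pi(t^2+1/4))$ satisfies $\int e^{\mathrm it\ell}k(t)\,\dd t=e^{-|\ell|/2}$. Hence, for $a,b>0$,
\begin{equation*}
\min\{a,b\}=\int\sqrt{ab}\,(b/a)^{\mathrm it}\,k(t)\,\dd t.
\end{equation*}
The Hellinger transform of the $i$th pair is
\begin{equation*}
H_i(t)=\int_{\{p_{0i}p_{1i}>0\}}\sqrt{p_{0i}p_{1i}}\,(p_{1i}/p_{0i})^{\mathrm it}.
\end{equation*}
Write $P_{\mathrm e}$ for the error probability in the theorem. By \eqref{eq:bayes} and Fubini's theorem,
\begin{equation}
2P_{\mathrm e}=\int\prod_{i=1}^nH_i(t)\,k(t)\,\dd t.
\label{eq:fourier}
\end{equation}
Since $|H_i|^2\le\exp(|H_i|^2-1)$, it follows that
\begin{equation}
2P_{\mathrm e}\le\int\exp\Big(-\frac12\sum_{i=1}^n\big(1-|H_i(t)|^2\big)\Big)k(t)\,\dd t.
\label{eq:modulus}
\end{equation}

\emph{Step 2: Symmetrization.}
Fix $i$ and put
\begin{equation*}
f(x,y)=p_{0i}(x)p_{1i}(y),\qquad g(x,y)=p_{1i}(x)p_{0i}(y).
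\end{equation*}
Let $M_i$ be the distribution with density $(f+g)/2$, and let $\theta_i=|g-f|/(g+f)$. For $0<\theta<1$, define
\begin{equation*}
\psi_\theta(t)=\frac{1-\sqrt{1-\theta^2}\cos(t\ell_\theta)}{\theta^2},\qquad
\ell_\theta=\log\frac{1+\theta}{1-\theta},
\end{equation*}
and set $\psi_1(t)=1$. These functions are nonnegative.

The Hellinger transform of $(f,g)$ is $|H_i(t)|^2$, which is real. Moreover, $\sqrt{fg}=\sqrt{1-\theta_i^2}\,(f+g)/2$, and $|\log(g/f)|=\ell_{\theta_i}$ wherever $fg>0$. Therefore,
\begin{equation}
1-|H_i(t)|^2=\int_{\{\theta_i>0\}}\psi_{\theta_i}(t)\,\theta_i^2\,\dd M_i.
\label{eq:levy}
\end{equation}

The statistic $D=T_i(x)-T_i(y)$ has mean $d_i$ under $g$ and mean $-d_i$ under $f$. Under both, its second moment is $d_i^2+V_{0i}+V_{1i}$. The Cauchy--Schwarz inequality gives
\begin{equation}
d_i^2=\Big(\int D\,\frac{g-f}{2}\Big)^2
\le(d_i^2+V_{0i}+V_{1i})\int\theta_i^2\,\dd M_i.
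\label{eq:cs}
\end{equation}

\emph{Step 3: Reduction to one parameter.}
By \eqref{eq:cs}, the measure
\begin{equation*}
B\mapsto\frac12\sum_{i=1}^n\int_{\{\theta_i\in B\}}\theta_i^2\,\dd M_i
\end{equation*}
on $(0,1]$ has total mass at least $s$. Let $\omega$ be its normalization. By \eqref{eq:levy} and $\psi_\theta\ge0$,
\begin{equation*}
\frac12\sum_{i=1}^n\big(1-|H_i(t)|^2\big)\ge s\int\psi_\theta(t)\,\omega(\dd\theta).
\end{equation*}
Inserting this into \eqref{eq:modulus} and applying Jensen's inequality yields
\begin{equation}
2P_{\mathrm e}\le\int F_s(\theta)\,\omega(\dd\theta),\quad
F_s(\theta)=\int e^{-s\psi_\theta(t)}k(t)\,\dd t.
\label{eq:jensen}
\end{equation}

\emph{Step 4: Maximization.}
It remains to bound $F_s$.

\begin{lemma}
\label{lm:ends}
For all $s>0$ and $\theta\in(0,1]$,
\begin{equation*}
F_s(\theta)\le\max\{2\bar\Phi(\sqrt s),\,e^{-s}\}.
\end{equation*}
\end{lemma}

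The lemma is proved in Appendix~\ref{apx:ends}. Together with \eqref{eq:jensen}, it gives $P_{\mathrm e}\le\Psi(s)$. \hfill$\square$

\subsection{Discussion}

We first locate the transition between the two branches of $\Psi$. Craig's formula \cite{Craig1991} states that
\begin{equation*}
\bar\Phi(\sqrt s)=\frac1\pi\int_0^{\pi/2}e^{-s/(2\sin^2\phi)}\,\dd\phi.
\end{equation*}
It shows that $s+\log(2\bar\Phi(\sqrt s))$ is strictly convex. This function vanishes at zero, is negative for small $s>0$, and tends to infinity. It therefore has a unique positive root $s^*$. Numerically,
\begin{equation*}
s^*\approx1.536,\qquad\Psi(s^*)\approx0.108.
\end{equation*}
The erasure pair with $z=0$ is asymptotically least favorable for $s\le s^*$, and the Gaussian pair for $s\ge s^*$. No intermediate pair is asymptotically worse than both.

The same argument shows that $e^s\Psi(s)$ is nondecreasing. Hence \eqref{eq:main} implies
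\begin{equation*}
1\le e_n/\Psi(n\mu^2)\le e^{2n\mu^4}.
\end{equation*}
The approximation thus has vanishing relative error whenever $n\mu^4\to0$, even if $e_n\to0$. For fixed $\mu$ and very large $n$, the upper bound in \eqref{eq:known} is the better one.

Inverting \eqref{eq:main} gives the worst-case sample size up to a term that does not depend on $\mu$.

\begin{corollary}
\label{cor:size}
Let $0<\varepsilon<1/2$ and
\begin{equation*}
s_\varepsilon=\max\Big\{\big(\bar\Phi^{-1}(\varepsilon)\big)^2,\ \log\frac1{2\varepsilon}\Big\}.
\end{equation*}
The smallest $n$ with $e_n\le\varepsilon$ lies between $\lceil s_\varepsilon/\mu^2\rceil$ and $\lceil s_\varepsilon/\mu^2+2s_\varepsilon\rceil$.
\end{corollary}

Theorem~\ref{th:product} can also be stated without moments. Let
\begin{equation*}
\Delta_i=\frac12\int\frac{(p_{1i}-p_{0i})^2}{p_{1i}+p_{0i}}
\end{equation*}
be the Le Cam divergence of the $i$th pair. The statistic $T_i=(p_{1i}-p_{0i})/(p_{1i}+p_{0i})$ has $d_i=2\Delta_i$ and $V_{0i}+V_{1i}=2\Delta_i(1-\Delta_i)$. The total variation distance between the two product measures is therefore at least
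\begin{equation*}
1-2\Psi\Big(\sum_{i=1}^n\frac{\Delta_i}{1+\Delta_i}\Big).
\end{equation*}

\section{A Minimax Test for Weak Signals}
\label{sec:test}

For the erasure pairs, the likelihood ratio is defined on only three points, so it does not provide a test for the whole model. In this section, we construct such a test recursively.

For $w=(w_0,w_1)\in[0,\infty)^2$ and $k\ge0$, let
\begin{equation}
G_k(w)=\min_{z\in[-\mu,\mu]}\big\{w_0A_0(z)^k+w_1A_1(z)^k\big\}.
\label{eq:G}
\end{equation}
If $k\ge1$ and $w\ne0$, the objective is strictly convex. Its derivative is nonpositive at $-\mu$ and nonnegative at $\mu$. The minimizer is therefore its unique stationary point and depends continuously on $w$.

\begin{theorem}
\label{th:minimax}
Let $n=1$ or $(2n-1)\mu^2\le1$, and let $a_0,a_1\ge0$. A test with $\alpha_0(\delta)\le a_0$ and $\alpha_1(\delta)\le a_1$ exists if and only if
\begin{equation}
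G_n(a_0,a_1)\ge1.
\label{eq:region}
\end{equation}
The same holds in the dependent model, and the test in Table~\ref{tab:test} meets both bounds. In particular,
\begin{equation}
e_n=r_n=r_n^{\mathrm{dep}}=\tfrac12(1+\mu^2)^{-n}.
\label{eq:exact}
\end{equation}
\end{theorem}

\begin{table}[t]
\begin{framed}
\begin{algorithmic}[1]
\STATE \textbf{input:} $\mu$, $n$, and $(a_0,a_1)$ satisfying \eqref{eq:region}
\STATE Set $(w_0,w_1)\leftarrow(a_0,a_1)$.
\FOR{$k=n,n-1,\ldots,1$}
\STATE Let $z$ be the minimizer in the definition of $G_k(w)$.
\STATE Read the next observation $x$ and set
\begin{align*}
w_0&\leftarrow w_0\,\big(1+\gamma_0(z)(x+\mu)\big)_+^2\big/A_0(z),\\
w_1&\leftarrow w_1\,\big(1-\gamma_1(z)(x-\mu)\big)_+^2\big/A_1(z).
\end{align*}
\ENDFOR
\RETURN $\delta=w_0/(w_0+w_1)$
\end{algorithmic}
\end{framed}
\caption{Minimax test for the model \eqref{eq:model}.}
\label{tab:test}
\end{table}

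The test keeps an error budget $w_j$ for each hypothesis, which is a nonnegative supermartingale under that hypothesis. Supermartingales are a standard means of error control under conditional variance bounds, see \cite{Wang2023}. The specific point here is that the choice of $z$ preserves condition \eqref{eq:region} for the remaining observations, whatever value is observed. This rests on a unimodality property, which is proved in Appendix~\ref{apx:unimodal}.

\begin{lemma}
\label{lm:unimodal}
Let $k\ge2$, $(2k-1)\mu^2\le1$, and $c_0,c_1\ge0$. Every stationary point of $c_0A_0^{1-k}+c_1A_1^{1-k}$ in $[-\mu,\mu]$ maximizes this function over $[-\mu,\mu]$.
\end{lemma}

We prove Theorem~\ref{th:minimax} in three steps.

\emph{Step 1: Necessity.}
Under $Q_j^z$, all observations equal $z$ with probability $A_j(z)^{-n}$. Hence
\begin{align*}
\alpha_0(\delta)A_0(z)^n&\ge\delta(z,\ldots,z),\\
\alpha_1(\delta)A_1(z)^n&\ge1-\delta(z,\ldots,z).
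\end{align*}
Adding these inequalities gives \eqref{eq:region}.

\emph{Step 2: Invariance.}
Suppose that $G=G_k(w)\ge1$ at the start of an iteration, and let $w'$ be the updated budgets. We show that $G_{k-1}(w')\ge G$. Unless an argument is displayed, $A_j$ and $\gamma_j$ are evaluated at the minimizer $z$.

Put $\pi_j=w_jA_j^k/G$, so that $\pi_0+\pi_1=1$. Stationarity of $z$ means that
\begin{equation}
\pi_0\gamma_0/A_0=\pi_1\gamma_1/A_1.
\label{eq:stationary}
\end{equation}
With
\begin{equation*}
u_0=1+\frac{\gamma_0(x-z)}{A_0},\qquad u_1=1-\frac{\gamma_1(x-z)}{A_1},
\end{equation*}
the update reads $w_j'=w_jA_j(u_j)_+^2$. By \eqref{eq:stationary}, $\pi_0u_0+\pi_1u_1=1$ for every $x$.

For $y\in[-\mu,\mu]$, put $b_j(y)=(A_j(z)/A_j(y))^{k-1}$ and $h(y)=\pi_0b_0(y)+\pi_1b_1(y)$. Then $h(z)=1$, and $h'(z)=0$ by \eqref{eq:stationary}. Lemma~\ref{lm:unimodal} gives $h\le1$ for $k\ge2$, and $h\equiv1$ for $k=1$. By the Cauchy--Schwarz inequality,
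\begin{align*}
\sum_jw_j'A_j(y)^{k-1}
&=G\sum_j\frac{\pi_j(u_j)_+^2}{b_j(y)}\\
&\ge G\,\frac{\big(\sum_j\pi_j(u_j)_+\big)^2}{h(y)}\ge G.
\end{align*}
Minimizing over $y$ proves the claim.

\emph{Step 3: Error probabilities.}
By Step~2, the final budgets satisfy $w_0+w_1=G_0(w)\ge1$. Consequently, $\delta\le w_0$ and $1-\delta\le w_1$.

Under $\cH_0$, condition on the past. This fixes $z$, and the next observation $X$ has a mean $m\le-\mu$ and a variance of at most one. Since $\gamma_0\ge0$,
\begin{equation*}
E\big[(1+\gamma_0(X+\mu))_+^2\big]\le E\big[(1+\gamma_0(X-m))^2\big]\le A_0.
\end{equation*}
Thus $w_0$ is a supermartingale, and $E[\delta]\le a_0$, also in the dependent model. By symmetry, $E[1-\delta]\le a_1$ under $\cH_1$.

Finally, take $a_0=a_1=\frac12(1+\mu^2)^{-n}$. The minimizer in \eqref{eq:G} is then $z=0$, and $G_n(a_0,a_1)=1$. This bounds $r_n^{\mathrm{dep}}$ from above, and \eqref{eq:exact} follows from \eqref{eq:chain} and \eqref{eq:known}. \hfill$\square$

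The condition on $\mu$ is sharp for the dependent model.

\begin{theorem}
\label{th:sharp}
If $n\ge2$ and $(2n-1)\mu^2>1$, then
\begin{equation*}
r_n^{\mathrm{dep}}>\tfrac12(1+\mu^2)^{-n}.
\end{equation*}
\end{theorem}

The proof is given in Appendix~\ref{apx:sharp}. For larger samples, the test can still be applied to the last observations, after the earlier ones have been processed with quadratic factors of the kind introduced by Catoni \cite{Catoni2012}. This improves the upper bound in \eqref{eq:known}.

\begin{corollary}
\label{cor:all}
If $1\le m\le n$ and $(2m-1)\mu^2\le1$, then
\begin{equation*}
r_n^{\mathrm{dep}}\le\tfrac12(1+\mu^2)^{-(n+m)/2}.
\end{equation*}
\end{corollary}

The proof is given in Appendix~\ref{apx:all}. If $n\to\infty$ and $n\mu^2\to s>1/2$, all limit points of $r_n$ therefore lie between $\Psi(s)$ and $\frac12e^{-s/2-1/4}$. We do not decide whether $r_n\to\Psi(s)$ throughout this range, that is, whether one test attains the error probability of Theorem~\ref{th:main} for all pairs at once.

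\section{Example}
\label{sec:example}

Let $\mu=0.1$, which corresponds to a signal-to-noise ratio of $-20$\,dB per observation. Table~\ref{tab:sizes} lists the number of observations needed for a given error probability. The second column refers to the Gaussian pair. The third gives the range for the least favorable pair from Corollary~\ref{cor:size}, and the fourth gives the number guaranteed by the Hellinger bound in \eqref{eq:known}.

\begin{table}[t]
\centering
\caption{Sample sizes for $\mu=0.1$.}
\label{tab:sizes}
\begin{tabular}{cccc}
\hline
$\varepsilon$ & Gaussian pair & Least favorable pair & Hellinger bound\\
\hline
$0.4$ & $7$ & $23$ & $45$\\
$0.25$ & $46$ & $70$--$71$ & $140$\\
$0.05$ & $271$ & $271$--$276$ & $463$\\
$0.01$ & $542$ & $542$--$553$ & $787$\\
$0.001$ & $955$ & $955$--$975$ & $1250$\\
\hline
\end{tabular}
\end{table}

For the three smallest error probabilities, no pair with the given moments requires more than about $2\%$ more observations than the Gaussian pair. For the two largest, a Gaussian calculation is much too optimistic.

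Theorem~\ref{th:minimax} applies for $n\le50$. At $n=50$, the minimax risk is $\frac12\cdot1.01^{-50}\approx0.304$, compared with an error probability of $0.240$ for the Gaussian pair. The test requires one scalar convex minimization per observation and stores only the two budgets.

\appendices

\section{Proof of Lemma \ref{lm:ends}}
\label{apx:ends}

We first identify $F_s(\theta)$ as twice an error probability. Put
\begin{equation*}
N=\frac{s}{\theta^2},\qquad\kappa=\sqrt{1-\theta^2},\qquad\lambda_\pm=\frac{N(1\pm\theta)}2.
\end{equation*}
Consider two independent Poisson variables whose means are $(\lambda_+,\lambda_-)$ under $\cH_1$ and $(\lambda_-,\lambda_+)$ under $\cH_0$. Let $S$ be the first minus the second. For $\theta<1$, the log-likelihood ratio is $\ell_\theta S$, and the Hellinger transform is
\begin{equation*}
\exp\big(-N+N\kappa\cos(t\ell_\theta)\big)=e^{-s\psi_\theta(t)}.
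\end{equation*}
By \eqref{eq:fourier} and symmetry,
\begin{equation}
F_s(\theta)=P[S\le-1]+P[S\le0],
\label{eq:skellam}
\end{equation}
where $P$ refers to $\cH_1$. At $\theta=1$, both sides equal $e^{-s}$, so $F_s$ is continuous on $(0,1]$.

Under $P$, the variable $S$ has mean $N\theta=\sqrt{sN}$ and variance $N$. As $\theta\to0$, the central limit theorem gives $F_s(\theta)\to2\bar\Phi(\sqrt s)$. It therefore suffices to show that $F_s'$ can change sign only from negative to positive.

Write $q_j=P[S=j]$. The derivatives of $P[S\le j]$ with respect to $\lambda_+$ and $\lambda_-$ are $-q_j$ and $q_{j+1}$, respectively. Moreover,
\begin{equation*}
\frac{\dd\lambda_\pm}{\dd\theta}=-\frac{s(2\pm\theta)}{2\theta^3}.
\end{equation*}
With $x=N\kappa$, the power series of the Bessel functions give
\begin{equation*}
q_0=e^{-N}I_0(x),\qquad q_{\pm1}=e^{-N}\,\frac{1\pm\theta}{\kappa}\,I_1(x).
\end{equation*}
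Differentiating \eqref{eq:skellam} now yields
\begin{align*}
F_s'(\theta)
&=\frac{s}{2\theta^3}\big[(2+\theta)(q_{-1}+q_0)-(2-\theta)(q_0+q_1)\big]\\
&=Ne^{-N}\big[I_0(x)-I_1(x)/\kappa\big].
\end{align*}
Thus $F_s'(\theta)$ has the sign of $\kappa-R(x)$, where $R=I_1/I_0\in(0,1)$. The function $v\mapsto1/v-v$ is decreasing, and $x(1/\kappa-\kappa)=s$. Hence $F_s'(\theta)$ has the sign of $W(x)-s$, where
\begin{equation*}
W(x)=x\big(1/R(x)-R(x)\big)>0.
\end{equation*}
Since $x=s\sqrt{1-\theta^2}/\theta^2$ decreases in $\theta$, it remains to show that $W$ is decreasing.

The identities $I_0'=I_1$ and $I_1'=I_0-I_1/x$ give $R'=1-R^2-R/x$, that is, $xR'/R=W-1$. Since $x(1/R+R)=\sqrt{W^2+4x^2}$, we obtain
\begin{equation}
xW'=W-(W-1)\sqrt{W^2+4x^2}.
\label{eq:ode}
\end{equation}
The power series $R=x/2-x^3/16+\cdots$ gives $W=2-x^2/4+\cdots$, so $W'<0$ for small $x>0$.

Suppose that $W'$ has a first positive zero $x_0$. Then $W''(x_0)\ge0$. By \eqref{eq:ode} and $W>0$, we have $W(x_0)>1$. Differentiating \eqref{eq:ode} at $x_0$ then gives
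\begin{equation*}
W''(x_0)=-\frac{4\,(W(x_0)-1)}{\sqrt{W(x_0)^2+4x_0^2}}<0,
\end{equation*}
which is a contradiction. Hence $W'<0$ on $(0,\infty)$.

\section{Proof of Lemma \ref{lm:unimodal}}
\label{apx:unimodal}

The derivative of $h=c_0A_0^{1-k}+c_1A_1^{1-k}$ is
\begin{equation*}
h'=2(k-1)\big(c_1\gamma_1A_1^{-k}-c_0\gamma_0A_0^{-k}\big).
\end{equation*}
If both coefficients vanish, there is nothing to prove. If exactly one vanishes, the only stationary point is the endpoint at which $h$ is largest.

Let $c_0,c_1>0$. Stationary points are then interior, and $h'(y)$ has the sign of $\log(c_1/c_0)-\rho(y)$, where
\begin{equation*}
\rho=\log\frac{\gamma_0}{\gamma_1}-k\log\frac{A_0}{A_1}.
\end{equation*}
It suffices to show that $\rho$ is nondecreasing. Put $p=\gamma_0\gamma_1=\mu^2-y^2$, so that $0<p\le\mu^2$. Since $\gamma_0+\gamma_1=2\mu$,
\begin{equation}
A_0A_1=(1-p)^2+4\mu^2\ge(1+p)^2.
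\label{eq:AA}
\end{equation}
Consequently,
\begin{equation}
\rho'(y)=\frac{2\mu}{p}-\frac{4k\mu(1+p)}{A_0A_1}
\ge2\mu\,\frac{1-(2k-1)p}{p(1+p)},
\label{eq:rho}
\end{equation}
with equality at $y=0$. The right-hand side is nonnegative if $(2k-1)\mu^2\le1$.

\section{Proof of Theorem \ref{th:sharp}}
\label{apx:sharp}

Put $C=1+\mu^2$. Apply the calculation of Appendix~\ref{apx:unimodal} with $k=n$ and $c_0=c_1=1$. Then $\rho(0)=0$, and $\rho'(0)<0$ by \eqref{eq:rho}. Hence $h$ increases immediately to the right of zero, and there is a $z\in(0,\mu)$ such that
\begin{equation*}
b_0+b_1>2,\qquad b_j=\big(C/A_j(z)\big)^{n-1}.
\end{equation*}
Define $y$ by either of the equivalent equations
\begin{equation*}
1+\frac{\mu y}{C}=\frac{2b_0}{b_0+b_1},\qquad
1-\frac{\mu y}{C}=\frac{2b_1}{b_0+b_1}.
\end{equation*}
Since $b_0\ne b_1$, we have $0<|y|<C/\mu$.

We construct a joint distribution under $\cH_0$. For small $\eta>0$, put
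\begin{align*}
M_1&=-\mu-\eta y\,(1/b_0-1/b_1),\\
M_2&=C-\eta y^2(1/b_0+1/b_1).
\end{align*}
Let $X_1$ take the values $y$, $-y$, and $M_2/M_1$ with probabilities $\eta/b_0$, $\eta/b_1$, and $M_1^2/M_2$, and let it be zero otherwise. For small $\eta$, these four values are distinct, and expansion in $\eta$ gives
\begin{align*}
P[X_1=0]
&=\frac1C-\frac{\eta}{b_0}\Big(1+\frac{\mu y}{C}\Big)^2
-\frac{\eta}{b_1}\Big(1-\frac{\mu y}{C}\Big)^2+O(\eta^2)\\
&=\frac1C-\frac{4\eta}{b_0+b_1}+O(\eta^2).
\end{align*}
The mean of $X_1$ is $-\mu$ and its second moment is $C$, so its distribution belongs to $\cP_0$.

Draw the remaining observations independently from $Q_0^z$ if $X_1=y$, from $Q_0^{-z}$ if $X_1=-y$, and from $Q_0^0$ otherwise. Under $\cH_1$, use the distribution of $(-X_1,\ldots,-X_n)$.

Because $A_0(-z)=A_1(z)$, each of the sequences $\pm(y,z,\ldots,z)$ has probability $\eta C^{1-n}$ under both hypotheses. The zero sequence has probability $P[X_1=0]\,C^{1-n}$ under both. By \eqref{eq:bayes},
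\begin{equation*}
2r_n^{\mathrm{dep}}\ge C^{-n}+\eta C^{1-n}\Big(2-\frac4{b_0+b_1}\Big)+O(\eta^2).
\end{equation*}
This exceeds $C^{-n}$ for small $\eta$.

\section{Proof of Corollary \ref{cor:all}}
\label{apx:all}

Put $C=1+\mu^2$ and
\begin{equation*}
q(x)=C+\mu x+\frac{\mu^2}{2C}(x^2-C).
\end{equation*}
Direct calculation gives
\begin{equation*}
q(x)q(-x)=C+\frac{\mu^4}{4C^2}(x^2-C)^2\ge C.
\end{equation*}
The quadratic $q$ attains its minimum $1/2$ at $-C/\mu$. The function $\tilde q(x)=q(\max\{x,-C/\mu\})$ is therefore positive, nondecreasing, and at most $q$. It also satisfies $\tilde q(x)\tilde q(-x)\ge C$, because for $|x|\ge C/\mu$ one factor is constant and the other increases with $|x|$.

Let $P\in\cP_0$, and let $X'$ be $X$ shifted to have mean $-\mu$. Then
\begin{equation*}
E_P[\tilde q(X)]\le E_P[q(X')]\le C-\mu^2=1.
\end{equation*}
Likewise, $E_P[\tilde q(-X)]\le1$ for $P\in\cP_1$.

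Start with $w_0=w_1=\frac12C^{-(n+m)/2}$. For each of the first $n-m$ observations, multiply $w_0$ by $\tilde q(x)$ and $w_1$ by $\tilde q(-x)$. Afterwards, $2\sqrt{w_0w_1}\ge C^{-m}$. Since $p\le\mu^2\le1$, the identity in \eqref{eq:AA} gives $A_0A_1\ge C^2$ on $[-\mu,\mu]$. Hence
\begin{equation*}
G_m(w)\ge2\sqrt{w_0w_1}\,C^m\ge1.
\end{equation*}
Apply the test in Table~\ref{tab:test} to the last $m$ observations, starting from these budgets. Each budget is a supermartingale under its hypothesis throughout, so both error probabilities are at most $\frac12C^{-(n+m)/2}$.

\end{document}
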